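\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Global synchronization of random regular graphs]{Random regular graphs of degree at least 18\\ are globally synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is globally synchronizing if identical Kuramoto oscillators coupled along its edges reach a common phase from almost every initial state. We prove that a random $d$-regular graph has this property with high probability for every fixed $d\ge18$. The best previous range was $d\ge35$, obtained from spectral expansion. We show that expansion alone can do no better: the known expansion threshold $1/3$ is optimal, and there is a $34$-regular Ramanujan graph that is not globally synchronizing. Our proof passes this barrier by applying an entropy inequality to a noisy copy of a stable state. We also prove that for every $d\ge4$, with high probability, all unsynchronized stable states are macroscopically far from synchrony. This range is sharp.
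\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Oscillators that influence one another tend to fall into step, and since 1975 the model of Kuramoto~\cite{Kur} has been the standard setting in which to ask when they must. Place identical oscillators on the vertices of a graph $G=(V,E)$ with adjacency matrix $A$. In a rotating frame, their phases $\theta_x\in\T=\mathbb R/2\pi\Z$ evolve by
\begin{equation}\label{eq:flow}
 \frac{d\theta_x}{dt}=-\sum_{y\in V}A_{x,y}\sin(\theta_x-\theta_y),
\end{equation}
which is the gradient flow of the energy
\[
 \cE_G(\theta)=\sum_{xy\in E}\bigl(1-\cos(\theta_x-\theta_y)\bigr).
\]
A state is \emph{fully synchronized} if all its phases are equal.

\begin{definition}
The graph $G$ is \emph{globally synchronizing} if the solution of \eqref{eq:flow} converges to a fully synchronized state for almost every initial state. A state $\theta$ is \emph{weakly stable} if $\nabla\cE_G(\theta)=0$ and $\nabla^2\cE_G(\theta)\succeq0$.
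\end{definition}

Every trajectory converges to a critical point, and the trajectories ending at critical points whose Hessian has a negative eigenvalue form a null set; see \cite[Section~1]{ABKSST} and \cite[Lemma~A.1]{GLPR}. So $G$ is globally synchronizing if all its weakly stable states are fully synchronized.

Abdalla, Bandeira, Kassabov, Souza, Strogatz, and Townsend~\cite{ABKSST} proved that good expanders are globally synchronizing. They deduced the same for Ramanujan graphs and random regular graphs of degree $d\ge600$. McRae~\cite{McR}, extending work of Rakoto Endor and Waldspurger~\cite{REW}, lowered this to $d\ge35$. In the other direction, Carvallo, Groisman, and Mitsche~\cite{CGM} recently showed that random $3$-regular graphs are not globally synchronizing. They ask for the critical degree and suggest that it is $4$. Our main result settles the degrees from $18$ to $34$.

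\begin{theorem}\label{thm:main}
Fix $d\ge18$. With high probability, every weakly stable state on a uniformly random $d$-regular graph is fully synchronized. In particular, the graph is globally synchronizing with high probability.
\end{theorem}

\subsection{Proof overview}
Stability forces neighboring phases to be strongly correlated. A spectral proof bounds the correlations of $e^{i\theta}$ and of $e^{2i\theta}$ along edges, allowing both to be extremal at once. This can happen in an expander. In a random graph it cannot, because one phase per vertex does not carry enough information to produce so much correlation. We make this quantitative with three tools.
\begin{enumerate}
\item A spectral estimate (Lemma~\ref{lem:rho}) shows that an unsynchronized weakly stable state has order parameter below $0.52$. It remains valid well below degree $35$.
\item An entropy inequality (Lemma~\ref{lem:entropy}) holds simultaneously for all states, once independent noise is added to their phases.
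\item A family of test functions for this inequality, built from the equilibrium and stability conditions, excludes every order parameter in the remaining range. The Lebedev--Milin inequality reduces this step to bounding three explicit quadratic forms.
\end{enumerate}

\subsection{Notation}
All graphs are simple and $d$-regular on $n$ vertices. \emph{With high probability} means with probability tending to one as $n\to\infty$, with $d$ fixed and $dn$ even. As in \cite{ABKSST}, $G$ is an \emph{$(n,d,\alpha)$-expander} if all eigenvalues of $A$ but the largest have modulus at most $\alpha d$. It is \emph{Ramanujan} if this holds with $\alpha d=2\sqrt{d-1}$. By Friedman's theorem~\cite{Fri}, for any fixed $\alpha>2\sqrt{d-1}/d$ a random $d$-regular graph is an $(n,d,\alpha)$-expander with high probability.

We write $(X,Y)$ for a uniformly random directed edge of $G$. For a state $\theta$, set
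\[
 \rho_k=\E\, e^{ik\theta_X},\qquad w_k=\E\cos k(\theta_X-\theta_Y).
\]
The $\rho_k$ are the \emph{order parameters}. We always rotate $\theta$ so that $\rho_1\ge0$, and we represent phases in $(-\pi,\pi]$. Then $\rho_1=1$ exactly when $\theta$ is fully synchronized. We write $z_+=\max\{z,0\}$.

\subsection{Main results: small degrees}
The stable states found in \cite{CGM} for $d=3$ are localized near a short cycle, and have $\rho_1=1-o(1)$. We show that degree $3$ is the only one in which this happens.

\begin{theorem}\label{thm:local}
For each $d\ge4$ there is $c>0$ such that, with high probability, every weakly stable state on a random $d$-regular graph is fully synchronized or has $\rho_1\le1-c$.
\end{theorem}

Thus $4$ is the critical degree for localized obstructions to synchrony. We do not decide whether macroscopic obstructions exist when $4\le d\le17$.

\subsection{Main results: expanders}
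The theorem of \cite{ABKSST} for regular graphs states that $(n,d,\alpha)$-expanders with $\alpha\le0.0816$ are globally synchronizing. McRae~\cite[Corollary~3.6]{McR} extended it to $\alpha<1/3$, which covers Ramanujan graphs for $d\ge35$. Neither of his constants can be improved.

\begin{theorem}\label{thm:sharp}
\textup{(i)} For every $\alpha>1/3$, some regular $(n,d,\alpha)$-expander is not globally synchronizing.

\textup{(ii)} Some $34$-regular Ramanujan graph is not globally synchronizing.
\end{theorem}

Since $2\sqrt{d-1}/d>1/3$ for $3\le d\le34$, no criterion in terms of $\alpha$ alone can yield any of the new cases of Theorem~\ref{thm:main}.

\subsection{Related work}
For Erd\H{o}s--R\'enyi graphs, global synchrony begins at the connectivity threshold \cite{ABKSST}, and even at the hitting time of connectivity \cite{JMS}. For dense graphs, the sufficient minimum degree $3n/4$ of \cite{KST} has recently been lowered \cite{LZ,OK}. The cubic case is also treated in \cite[Section~13]{CS}.

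The stability inequality that we use goes back to Ling, Xu, and Bandeira~\cite{LXB} and to Kassabov, Strogatz, and Townsend~\cite{KST}. Lemma~\ref{lem:rho} is a quantitative relative of the condition number criterion of \cite{REW,McR}. Lemma~\ref{lem:entropy} is a version of the edge--vertex entropy inequality, which originates with Bollob\'as~\cite{Bol81}; see also \cite{BS18}. The idea of adding noise to continuous labels before applying such an inequality comes from Backhausz and Szegedy~\cite{BS19}. Twisted states on circulant graphs, which give Theorem~\ref{thm:sharp}, were analyzed in \cite{WSG,TSS}. McRae~\cite{McR} used them to show that his bound on the Laplacian condition number is optimal.

\subsection{Outline}
Sections~\ref{sec:kuramoto} and~\ref{sec:entropy} contain the preliminaries. Theorem~\ref{thm:main} is proved in Section~\ref{sec:smoothing}, Theorem~\ref{thm:local} in Section~\ref{sec:local}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:ramanujan}. Section~\ref{sec:discussion} discusses what remains open.

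\section{Preliminaries for the Kuramoto model on a graph}\label{sec:kuramoto}

We begin with standard consequences of weak stability.

\begin{lemma}\label{lem:basic}
A weakly stable state $\theta$ has the following properties.
\begin{enumerate}
\item[(a)] For every $T\subseteq V$, we have $\sum_{x\in T,\,y\notin T}A_{x,y}\cos(\theta_x-\theta_y)\ge0$.
\item[(b)] For every $x\in V$, we have $\sum_yA_{x,y}e^{i\theta_y}=R_xe^{i\theta_x}$ with $0\le R_x\le d$.
\item[(c)] $2w_1-w_2\ge1$.
\item[(d)] $\E\cos(2\theta_X-\theta_Y)=\rho_1$, and $\E\bigl[(1-\cos(\theta_X-\theta_Y))(\cos\theta_X+\cos\theta_Y)\bigr]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hessian condition says that $\sum_{xy\in E}\cos(\theta_x-\theta_y)|g(x)-g(y)|^2\ge0$ for all $g\colon V\to\mathbb C$. The indicator of $T$ gives (a), and $g=e^{i\theta}$ gives (c). The number $R_x$ is real because the gradient vanishes, and nonnegative by (a) with $T=\{x\}$. The vanishing of the gradient also gives
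\[
 0=2\,\E[\sin(\theta_X-\theta_Y)\sin\theta_X]=\rho_1-\E\cos(2\theta_X-\theta_Y).
\]
The second identity in (d) follows from the first, the symmetry of $(X,Y)$, and
\begin{equation}\label{eq:trig}
 2\cos(\psi-\psi')\cos\psi=\cos(2\psi-\psi')+\cos\psi'. \qedhere
\end{equation}
\end{proof}

Part (d) says that $e^{i\theta}$ and $e^{2i\theta}$ are orthogonal for the Dirichlet form of the graph. On an expander, this restricts the order parameter.

\begin{lemma}\label{lem:rho}
Let $G$ be an $(n,d,\alpha)$-expander with $\alpha^2\le4/19$. A weakly stable state that is not fully synchronized has $\rho_1^2<4/15$.
\end{lemma}

\begin{proof}
For $g\colon V\to\mathbb C$, expansion gives
\begin{equation}\label{eq:gap}
 (1-\alpha)\operatorname{Var}g(X)\le\tfrac12\E|g(X)-g(Y)|^2\le(1+\alpha)\operatorname{Var}g(X).
\end{equation}
Put $a=1-\rho_1^2>0$, $b=1-|\rho_2|^2$ and $q=\rho_1(1-\Re\rho_2)$. On real linear combinations of $e^{i\theta}$ and $e^{2i\theta}$, the variance and the middle term of \eqref{eq:gap} have the matrices
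\[
 \Sigma=\begin{pmatrix}a&q\\q&b\end{pmatrix},\qquad
 \Lambda=\begin{pmatrix}1-w_1&0\\0&1-w_2\end{pmatrix},
\]
where the zeros come from Lemma~\ref{lem:basic}(d). We have $1-w_1>0$ by \eqref{eq:gap}, and $s=(1-w_2)/(1-w_1)\ge2$ by Lemma~\ref{lem:basic}(c).

Both eigenvalues of $\Lambda^{-1/2}\Sigma\Lambda^{-1/2}$ lie in $[(1+\alpha)^{-1},(1-\alpha)^{-1}]$. Its squared trace divided by its determinant therefore satisfies
\[
 \frac{(sa+b)^2}{s(ab-q^2)}\le\frac4{1-\alpha^2}\le\frac{76}{15}.
\]
This rearranges to $\frac{15}{16}(sa-b)^2/s+\frac{19}4q^2\le ab$. As $s\ge2$, we obtain
\begin{equation}\label{eq:two}
 \frac{15}{32}\Bigl(2-\frac ba\Bigr)_+^2+\frac{19}4\,\frac{q^2}{a^2}\le\frac ba.
\end{equation}
Write $1-\Re\rho_2=ay$, so that $b/a\le2y-ay^2$ and $q^2/a^2=(1-a)y^2$. The tangent line at $p=14/15$ gives $\frac{15}{32}p_+^2\ge\frac78p-\frac{49}{120}$ for all real $p$. Hence \eqref{eq:two} implies
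\[
 \Bigl(\frac{19}4-\frac{23}8a\Bigr)y^2-\frac{15}4y+\frac{161}{120}\le0.
\]
If $a\le11/15$, then $317y^2-450y+161\le0$. This is impossible, as $450^2<4\cdot317\cdot161$.
\end{proof}

\section{Preliminaries on entropy}\label{sec:entropy}

Let $D(\mu)$ be the relative entropy of a probability measure $\mu$ on $\T$ with respect to the uniform probability measure. Fix a \emph{noise distribution} $\nu$ on $\T$ with $D(\nu)<\infty$. Given a state $\theta$, let $\xi,\xi'$ have law $\nu$ and be independent of each other and of $(X,Y)$, and put
\[
 \psi=\theta_X+\xi,\qquad\psi'=\theta_Y+\xi'.
\]
Let $\mu$ be the common law of $\psi$ and $\psi'$. The mutual information of $X$ and $\psi$ is $D(\nu)-D(\mu)$, so this difference is nonnegative. For a function $f$ on $\T^2$, write
\[
 Z_f(\mu)=\iint e^{f}\,d\mu\,d\mu.
\]

\begin{lemma}\label{lem:entropy}
Fix $d\ge3$, $\eps>0$ and a continuous symmetric $f\colon\T^2\to\mathbb R$. With high probability, every state $\theta$ on a random $d$-regular graph satisfies
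\[
 \frac d2\Bigl(\E f(\psi,\psi')-\log Z_f(\mu)\Bigr)\le D(\nu)-D(\mu)+\eps.
\]
\end{lemma}

\begin{proof}
By uniform approximation, we may assume instead that $\T$ is divided into $N$ arcs and that $f$ is symmetric and constant on each product of two arcs. We regard $f$ as a function on $[N]^2$. For $\sigma\colon V\to[N]$ with empirical distribution $\mu_\sigma$, define
\[
 \Phi(\sigma)=\sum_{xy\in E}f(\sigma_x,\sigma_y)-\frac{dn}2\log Z_f(\mu_\sigma)-nH(\mu_\sigma),
\]
where $H$ is the Shannon entropy.

Generate the graph by the configuration model: list the $dn$ half-edges in random order and pair consecutive ones. For fixed $\sigma$, the listed labels are distributed as $dn$ independent samples from $\mu_\sigma$, conditioned to have empirical distribution $\mu_\sigma$. That event has probability at least $(dn+1)^{-N}$ \cite[Section~11.1]{CT}. Therefore
\[
 \E_G\,e^{\Phi(\sigma)}\le(dn+1)^Ne^{-nH(\mu_\sigma)}.
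\]
There are at most $(n+1)^N$ empirical distributions, and each $\mu_\sigma$ arises from at most $e^{nH(\mu_\sigma)}$ labelings. So $\E_G\sum_\sigma e^{\Phi(\sigma)}\le(dn+1)^{2N}$. The configuration model is simple with probability bounded away from zero, and is then uniform \cite{Bol80}. By Markov's inequality, a random $d$-regular graph satisfies, with high probability,
\begin{equation}\label{eq:markov}
 \log\sum_\sigma e^{\Phi(\sigma)}\le\eps n/2.
\end{equation}

Fix such a graph and any state $\theta$. Let $\sigma_x$ be the arc containing $\theta_x+\xi_x$, where the $\xi_x$ are independent with law $\nu$. The Gibbs variational principle and \eqref{eq:markov} give
\[
 \E\,\Phi(\sigma)+\sum_xH(\sigma_x)\le\eps n/2.
\]
Since there are no loops, the first term of $\Phi$ has mean $\frac{dn}2\E f(\psi,\psi')$. We have $\E Z_f(\mu_\sigma)=Z_f(\mu)+O(1/n)$, the error coming from pairs of equal vertices. By Jensen's inequality,
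\[
 \E\log Z_f(\mu_\sigma)\le\log Z_f(\mu)+O(1/n),\qquad \E H(\mu_\sigma)\le H(\sigma_X).
\]
Altogether, uniformly in $\theta$,
\[
 \frac d2\Bigl(\E f(\psi,\psi')-\log Z_f(\mu)\Bigr)\le H(\sigma_X)-\frac1n\sum_xH(\sigma_x)+\frac\eps2+O(1/n).
\]
The difference of entropies on the right is the mutual information of $X$ and the arc containing $\psi$. By the data processing inequality, it is at most $D(\nu)-D(\mu)$.
\end{proof}

We also need the dual form of the Lebedev--Milin inequality.

\begin{lemma}\label{lem:LM}
If $r_k=\int e^{ik\psi}\,d\mu(\psi)$, then $D(\mu)\ge\sum_{k\ge1}|r_k|^2/k$.
\end{lemma}

\begin{proof}
The first Lebedev--Milin inequality \cite[Section~5.1]{Dur} states that
\[
 \log\int_\T e^{g}\,\frac{d\psi}{2\pi}\le\sum_{k=1}^Mk|g_k|^2\qquad\text{for }g(\psi)=2\Re\sum_{k=1}^Mg_ke^{ik\psi}.
\]
Take $g_k=\overline{r_k}/k$ in $D(\mu)\ge\int g\,d\mu-\log\int e^g\frac{d\psi}{2\pi}$, and let $M\to\infty$.
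\end{proof}

\section{The smoothing argument}\label{sec:smoothing}

In this section we prove Theorem~\ref{thm:main}. Let $\nu$ be the law modulo $2\pi$ of a centered Gaussian variable $\xi_0$ of variance $\eta=\frac13\log\frac54$. Its Fourier coefficients are $m_k=e^{-k^2\eta/2}$. Reduction modulo $2\pi$ lowers the differential entropy by at most the Shannon entropy of the integer nearest to $\xi_0/2\pi$. The latter is below $10^{-9}$, because $\pi>11\sqrt\eta$. Hence
\begin{equation}\label{eq:Dnu}
 D(\nu)\le\frac12\log\frac{2\pi}{e\eta}+10^{-9}<1.71822.
\end{equation}
The Fourier coefficients of $\mu$ are $r_k=m_k\rho_k$, so $|r_k|\le m_k$. We write
\[
 r=r_1\ge0,\qquad\br{j,k}=\Re(r_j\overline{r_k}),\qquad L=\sum_{k\ge1}\frac{|r_k|^2}k.
\]

\subsection{The test functions}
With $\phi=\psi-\psi'$ and a parameter $t\ge0$, let
\[
 f_t(\psi,\psi')=\cos\phi-\tfrac58\cos2\phi+t\,h(\psi,\psi'),\qquad
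 h=\bigl(\cos\phi-\tfrac34\bigr)(\cos\psi+\cos\psi').
\]
The first two terms detect stability, and $h$ detects equilibrium.

\begin{lemma}\label{lem:mean}
For a weakly stable state, $\E f_t(\psi,\psi')\ge0.464158+0.3617\,tr$.
\end{lemma}

\begin{proof}
Our choice of $\eta$ gives $\frac58m_2^2=\frac12m_1^2$. By Lemma~\ref{lem:basic}(c),
\[
 \E\bigl[\cos\phi-\tfrac58\cos2\phi\bigr]=\tfrac12m_1^2(2w_1-w_2)\ge\tfrac12m_1^2>0.464158.
\]
By Lemma~\ref{lem:basic}(d), $\E\cos(2\psi-\psi')=m_2m_1\rho_1=m_2r$. Then \eqref{eq:trig} gives $\E h=(m_2-\frac12)r$, and $m_2>0.8617$.
\end{proof}

\subsection{A quadratic majorant}
Write
\[
 K(\phi)=\exp\bigl(\cos\phi-\tfrac58\cos2\phi\bigr)=K_0\sum_{k\in\Z}a_ke^{ik\phi},\qquad a_0=1,\quad a_{-k}=a_k.
\]
In terms of modified Bessel functions,
\begin{equation}\label{eq:bessel}
 K_0a_k=\sum_{j\in\Z}(-1)^jI_j(5/8)\,I_{k-2j}(1).
\end{equation}
This gives $K_0=1.3039795\ldots$ and $\log K_0<0.265421$. Define also
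\begin{align*}
 b_k&=\tfrac12(a_{k-1}+a_{k+2})-\tfrac14(a_k+a_{k+1}),\\
 c_k&=\tfrac5{16}a_k-\tfrac3{32}(a_{k-1}+a_{k+1})-\tfrac18(a_{k-2}+a_{k+2})+\tfrac18(a_{k-3}+a_{k+3}).
\end{align*}
Table~\ref{tab:fourier} lists the first values. For $k\ge8$ we have $|a_k|<10^{-4}$. This follows from \eqref{eq:bessel} for $8\le k\le12$. For larger $k$, moving the contour of integration to $|\operatorname{Im}\phi|=1$ gives $|a_k|\le38e^{-k}$. Consequently $|b_k|<0.001$ and $|c_k|<0.003$ for $k\ge8$.

\begin{table}[ht]
\begin{tabular}{c|rrrr}
$k$&$a_k$&$b_k$&$c_k$&$m_k$\\\hline
0&$1$&$-0.267223$&$0.275053$&$1$\\
1&$0.329909$&$0.416494$&$-0.023330$&$0.963492$\\
2&$-0.199400$&$0.248537$&$-0.167754$&$0.861774$\\
3&$-0.101758$&$-0.071277$&$0.067264$&$0.715542$\\
4&$0.016586$&$-0.058809$&$0.079443$&$0.551535$\\
5&$0.014260$&$0.004190$&$-0.009108$&$0.394647$\\
6&$-0.000437$&$0.007537$&$-0.016128$&$0.262144$\\
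7&$-0.001293$&$0.000161$&$-0.000077$&$0.161647$
\end{tabular}
\medskip
\caption{Fourier coefficients, to six decimal places.}\label{tab:fourier}
\end{table}

\begin{lemma}\label{lem:majorant}
Let $(t,u)$ be one of $(0,0)$, $(0.2,0.022)$ and $(0.55,0.2)$. Then $Z_{f_t}(\mu)\le K_0Q$, where
\[
 Q=1+uc_0(1+r^2)+2\sum_{k\ge1}(a_k+uc_k)\br{k,k}+2t\sum_{k\ge0}b_k\br{k,k+1}+2u\sum_{k\ge1}c_k\br{k-1,k+1}.
\]
\end{lemma}

\begin{proof}
With $z=|\cos(\phi/2)|\in[0,1]$, we have $|h|\le2z|2z^2-\frac74|\le1.261$. The function $(e^y-1-y)/y^2$ is increasing, and $(e^{1.261t}-1-1.261t)/1.261^2\le u$ for each of the three pairs. Hence $e^{f_t}\le K(\phi)(1+th+uh^2)$. We integrate the three terms against $\mu\otimes\mu$.

First, $\iint K=K_0\sum_{k\in\Z}a_k\br{k,k}$. Next, $K(\phi)(\cos\phi-\frac34)$ has Fourier coefficients $K_0\beta_k$, where $\beta_k=\frac12(a_{k-1}+a_{k+1})-\frac34a_k$. Since $\beta_k+\beta_{k+1}=b_k$,
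\[
 \iint Kh=2K_0\sum_{k\in\Z}\beta_k\br{k,k+1}=2K_0\sum_{k\ge0}b_k\br{k,k+1}.
\]
Finally, $(\cos\psi+\cos\psi')^2=(1+\cos\phi)(1+\cos(\psi+\psi'))$, and $K(\phi)(\cos\phi-\frac34)^2(1+\cos\phi)$ has Fourier coefficients $K_0c_k$. Thus
\[
 \iint Kh^2=K_0\sum_{k\in\Z}c_k\bigl(\br{k,k}+\br{k-1,k+1}\bigr).
\]
Combine the terms $k$ and $-k$, and note that $\br{-1,1}=r^2$.
\end{proof}

\subsection{Bounding the quadratic forms}

\begin{lemma}\label{lem:numerics}
If $0\le r\le1/2$, then one of the three pairs $(t,u)$ satisfies
\[
 \Delta:=\log Q-L/9-0.3617\,tr<0.0073.
\]
\end{lemma}

\begin{proof}
We bound $P=Q-\zeta L$ in the three cases of Table~\ref{tab:forms}. The table lists the coefficients in $P$ of the terms $\br{j,k}$ with $j,k\le5$.

\begin{table}[ht]
\begin{tabular}{c|rrr}
&Case 1&Case 2&Case 3\\\hline
range of $r$&$[0,0.08]$&$[0.08,0.25]$&$[0.25,0.5]$\\
$(t,u,\zeta)$&$(0,0,\frac19)$&$(0.2,0.022,\frac19)$&$(0.55,0.2,\frac18)$\\[2pt]\hline
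$1$&$1$&$1.0061$&$1.0550$\\
$r$&$0$&$-0.1069$&$-0.2939$\\
$r^2$&$0.5487$&$0.5537$&$0.5805$\\
$\br{0,2}$&$0$&$-0.0010$&$-0.0093$\\
$\br{1,2}$&$0$&$0.1666$&$0.4581$\\
$\br{2,2}$&$-0.4544$&$-0.4617$&$-0.5284$\\
$\br{1,3}$&$0$&$-0.0074$&$-0.0671$\\
$\br{2,3}$&$0$&$0.0994$&$0.2734$\\
$\br{3,3}$&$-0.2406$&$-0.2376$&$-0.2183$\\
$\br{2,4}$&$0$&$0.0030$&$0.0269$\\
$\br{3,4}$&$0$&$-0.0285$&$-0.0784$\\
$\br{4,4}$&$0.0054$&$0.0089$&$0.0337$\\
$\br{3,5}$&$0$&$0.0035$&$0.0318$\\
$\br{4,5}$&$0$&$-0.0235$&$-0.0647$\\
$\br{5,5}$&$0.0063$&$0.0059$&$-0.0001$
\end{tabular}
\medskip
\caption{Coefficients of $P=Q-\zeta L$, rounded to four decimal places.}\label{tab:forms}
\end{table}

Let $P_0$ be the form with exactly the tabulated coefficients. Since $|r_k|\le m_k$ and $r\le1/2$, the fifteen monomials have total modulus at most $7.2$, so rounding costs at most $0.00036$. The omitted terms of $-\zeta L$ are nonpositive. The omitted terms of $Q$ have total modulus at most
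\begin{multline*}
 2\sum_{k\ge6}(|a_k|+u|c_k|)m_k^2+2t\sum_{k\ge5}|b_k|m_km_{k+1}+2u\sum_{k\ge5}|c_k|m_{k-1}m_{k+1}\\
 \le0.00014+0.0016\,t+0.0072\,u.
\end{multline*}
Thus $P\le P_0+0.001$ in Cases 1 and 2, and $P\le P_0+0.003$ in Case 3.

In each case we maximize $P_0$ over $r_2\in\mathbb C$ and then over $r_3\in\mathbb C$, using
\[
 -\gamma|z|^2+\Re(\ell\bar z)\le|\ell|^2/(4\gamma)\qquad(\gamma>0).
\]
We then bound each remaining term that involves $r_4$ or $r_5$ by its modulus, using $|r_4|\le0.5516$ and $|r_5|\le0.3947$. Intermediate coefficients are shown to five decimal places, and the final bounds allow for this rounding.

\smallskip\noindent\textbf{Case 1.}
The terms in $r_2$ and $r_3$ are nonpositive, so $P\le1.0037+0.549r^2$. Since $\log Q\le Q-1$,
\[
 \Delta\le0.0037+0.549r^2<0.0073\qquad(0\le r\le0.08).
\]

\smallskip\noindent\textbf{Case 2.}
The two maximizations contribute
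\[
 \frac{|-0.001+0.1666r+0.0994r_3+0.003r_4|^2}{1.8468},\qquad
 \frac{|-0.00011+0.01053r-0.02818r_4+0.0035r_5|^2}{0.92900},
\]
and leave
\begin{multline*}
 1.00610-0.10708r+0.56885r^2-0.00010\br{1,4}+0.00008\br{1,5}\\
 +0.00976\br{4,4}-0.02371\br{4,5}+0.00591\br{5,5}.
\end{multline*}
Hence $P\le1.0162-0.1069r+0.569r^2$. Again using $\log Q\le Q-1$,
\[
 \Delta\le0.0162-0.1792r+0.569r^2.
\]
This convex function is below $0.0056$ at $r=0.08$ and below $0.0070$ at $r=0.25$.

\smallskip\noindent\textbf{Case 3.}
The two maximizations contribute
\[
 \frac{|-0.0093+0.4581r+0.2734r_3+0.0269r_4|^2}{2.1136},\qquad
 \frac{|-0.00241+0.05141r-0.07144r_4+0.0318r_5|^2}{0.73174},
\]
and leave
\begin{multline*}
 1.05505-0.29827r+0.68340r^2+0.00023\br{0,4}+0.00162\br{1,4}-0.00021\br{0,5}\\
 +0.00447\br{1,5}+0.04102\br{4,4}-0.07091\br{4,5}+0.00128\br{5,5}.
\end{multline*}
Hence $P\le1.0865-0.295r+0.684r^2$. This time we use $\log Q\le\frac89Q+\log\frac98-1$, which gives
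\[
 \Delta\le\tfrac89P-0.8822-0.1989r\le0.0836-0.461r+0.608r^2.
\]
This convex function is below $0.0064$ at $r=0.25$ and below $0.0052$ at $r=0.5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\ge18$ we have $4(d-1)/d^2\le17/81<4/19$. So, with high probability, $G$ is an $(n,d,\sqrt{4/19})$-expander and satisfies the conclusion of Lemma~\ref{lem:entropy} for $f_0$, $f_{0.2}$ and $f_{0.55}$, with $\eps=10^{-4}$.

Suppose that such a graph has a weakly stable state that is not fully synchronized. By Lemma~\ref{lem:rho}, $r<m_1\sqrt{4/15}<1/2$. Choose $(t,u)$ as in Lemma~\ref{lem:numerics}. We apply Lemma~\ref{lem:entropy}, recalling that its right-hand side is positive and that $d/2\ge9$. Together with Lemma~\ref{lem:LM} and \eqref{eq:Dnu}, it gives
\[
 \E f_t-\log Z_{f_t}(\mu)\le\frac{D(\nu)-D(\mu)+10^{-4}}9\le0.190925-\frac L9.
\]
By Lemmas~\ref{lem:mean} and~\ref{lem:majorant}, the left-hand side is at least
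\[
 0.464158+0.3617\,tr-0.265421-\log Q.
\]
Therefore $\Delta>0.0078$, contradicting Lemma~\ref{lem:numerics}.
\end{proof}

\section{Nearly synchronized states in small degree}\label{sec:local}

In a random regular graph, a small set of vertices spans hardly more edges than it has vertices. We show that an unsynchronized state needs a denser set than this. Throughout this section, $\delta=0.01$.

\begin{proposition}\label{prop:dense}
Let $d\ge4$ and $\alpha<1$, and let $\theta$ be a weakly stable state on an $(n,d,\alpha)$-expander that is not fully synchronized. Then $S=\{x:|\theta_x|>\delta\}$ contains a nonempty set $U$ spanning at least $(1+\eps_0)|U|$ edges, where
\[
 \eps_0=\frac{(1-\alpha)(1-\cos\delta)}{88(1+d+d^2)}.
\]
\end{proposition}

\begin{proof}
Delete from $S$, one at a time, vertices having at most one neighbor in what remains, until there are none. Let $U$ be the final set, that is, the $2$-core of $G[S]$. Let $B$ be the set of vertices of degree at least $3$ in $G[U]$, and let $F=\{x:\cos\theta_x\le1/10\}$.

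\smallskip\noindent\textbf{Step 1: $F$ is comparable in size to $S$.}
By Lemma~\ref{lem:basic}(d),
\[
 \tfrac15\cE_G(\theta)=\sum_{xy\in E}\bigl(1-\cos(\theta_x-\theta_y)\bigr)\bigl(\tfrac15-\cos\theta_x-\cos\theta_y\bigr).
\]
Edges disjoint from $F$ contribute at most $0$, and the others at most $22/5$ each. So $\cE_G(\theta)\le22d|F|$. The graph is connected, so $\cE_G(\theta)>0$ and $F\ne\varnothing$. On the other hand, \eqref{eq:gap} gives $\cE_G(\theta)\ge\frac{dn}2(1-\alpha)(1-\rho_1^2)$, and
\begin{equation}\label{eq:S}
 n(1-\rho_1^2)\ge n(1-\rho_1)=\sum_x(1-\cos\theta_x)\ge(1-\cos\delta)|S|.
\end{equation}
Thus $44|F|\ge(1-\alpha)(1-\cos\delta)|S|$.

\smallskip\noindent\textbf{Step 2: every vertex outside $U$ has $|\theta_x|<\pi/6$.}
Call a directed edge $(x,y)$ \emph{tame} if
\[
 |\theta_y|\le\delta+0.51\bigl(\operatorname{sgn}(\theta_y)\sin(\theta_x-\theta_y)\bigr)_+.
\]
This implies $|\theta_y|\le0.52<\pi/6$, and it holds whenever $y\notin S$. When a vertex $x$ is deleted, let $p$ be its remaining neighbor, or any neighbor if none remains. We show by induction that $(p,x)$ is tame.

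Each neighbor $y\ne p$ of $x$ is outside $S$ or was deleted while $x$ remained, so $(x,y)$ is tame. By Lemma~\ref{lem:basic}(b),
\[
 R_x\cos\theta_x\ge(d-1)\sqrt3/2-1>0,
\]
so $|\theta_x|<\pi/2$. By symmetry, assume that $\delta<\theta_x<\pi/2$. For each neighbor $y\ne p$, put $\phi_y=\theta_x-\theta_y\in(-\pi/6,2\pi/3)$. If $\phi_y\le0$, tameness would give $\theta_y\le\delta<\theta_x$, a contradiction. So $0<\phi_y<2\pi/3$.

Equilibrium at $x$ says that $J:=\sin(\theta_p-\theta_x)$ is the sum of the $d-1\ge3$ positive numbers $\sin\phi_y$. Some $y$ therefore has $\sin\phi_y\le J/3\le1/3$. For this $y$ we get $\phi_y\le\arcsin(J/3)\le0.34J$, and
\[
 \theta_x=\theta_y+\phi_y\le\delta+0.51J/3+0.34J=\delta+0.51J,
\]
as required. In particular, $F\subseteq U$.

\smallskip\noindent\textbf{Step 3: every vertex of $F$ is within distance $2$ of $B$.}
Suppose that $x\in U$ has exactly two neighbors $y,z$ in $U$. Step 2 and Lemma~\ref{lem:basic}(b) give
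\begin{equation}\label{eq:degtwo}
 R_x\cos\theta_x\ge(d-2)\sqrt3/2+\cos\theta_y+\cos\theta_z.
\end{equation}
If $x\in F$, the left-hand side is at most $d/10$. For $d\ge5$ this is impossible, so $F\subseteq B$.

Let $d=4$. Then \eqref{eq:degtwo} shows that $\cos\theta_y$ and $\cos\theta_z$ are negative if $x\in F$, and are at most $1-\sqrt3$ if $\cos\theta_x\le0$. Take $x\in F$, let $T$ be the ball of radius $2$ about $x$ in $G[U]$, and suppose that $T\cap B=\varnothing$. Apply these implications at $x$, then at its two neighbors, and then at $x$ again. We find that every phase in $T$ has cosine at most $1-\sqrt3$, and so lies within $43^\circ$ of $\pi$.

Each vertex of $T$ has two neighbors outside $U$. Along each of these edges the phases differ by at least $107^\circ$, so the cosine of the difference is below $-1/4$. Either no edge of $G[U]$ leaves $T$, or two do and $|T|=5$. In both cases the sum in Lemma~\ref{lem:basic}(a) is negative, a contradiction.

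\smallskip
Finally, $G[U]$ has minimum degree at least $2$. If it has $e(U)$ edges, Steps 3 and 1 give
\[
 e(U)-|U|\ge\frac{|B|}2\ge\frac{|F|}{2(1+d+d^2)}\ge\eps_0|S|\ge\eps_0|U|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use a standard fact \cite[Section~4.6]{HLW}: for every $\eps>0$ there is $c'>0$ such that, with high probability, every set $U$ of at most $c'n$ vertices of a random $d$-regular graph spans at most $(1+\eps)|U|$ edges. As $d\ge4$, the graph is also an $(n,d,0.9)$-expander with high probability. Take $\alpha=0.9$ and $\eps=\eps_0/2$. By Proposition~\ref{prop:dense}, every unsynchronized weakly stable state has $|S|>c'n$. Then \eqref{eq:S} gives $\rho_1\le1-c'(1-\cos\delta)$.
\end{proof}

\section{Ramanujan graphs and the spectral barrier}\label{sec:ramanujan}

Let $n\ge5$, and let $S$ be a set of integers in $(0,n/2)$. The \emph{circulant graph} $C_n(S)$ has vertex set $\Z/n\Z$ and joins $x$ to $x\pm s$ for $s\in S$. It has degree $d=2|S|$, and its eigenvalues are
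\[
 \lambda_k=\lambda_{-k}=2\sum_{s\in S}\cos(2\pi ks/n),\qquad k\in\Z/n\Z.
\]
The next criterion follows from the usual analysis of twisted states \cite{WSG,TSS}.

\begin{lemma}\label{lem:circulant}
If $2\lambda_1>d+\lambda_2$ and $\lambda_k<\lambda_1$ for all $k\ne0,\pm1$, then $C_n(S)$ is not globally synchronizing.
\end{lemma}

\begin{proof}
The state $\theta_x=2\pi x/n$ is an equilibrium by symmetry. Its Hessian is circulant, with eigenvalues
\[
 2\sum_{s\in S}\cos\frac{2\pi s}n\Bigl(1-\cos\frac{2\pi ks}n\Bigr)=\lambda_1-\frac{\lambda_{k-1}+\lambda_{k+1}}2.
\]
By hypothesis these are positive for $k\ne0$. So $\theta$ is a nondegenerate local minimum modulo rotations, and its rotations attract an open set of initial states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Write $\sinc h=(\sin h)/h$. For $\tau$ near $1/3$ and $h\in[0.9,1]$, define $\omega\in(0,\pi)$ by $\cos\omega\sinc h=\tau$. At $\tau=1/3$, the quantity
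\[
 \cos2\omega\sinc2h+\tau=\bigl(2\tau^2/\sinc^2h-1\bigr)\sinc2h+\tau
\]
is below $-0.04$ for $h=0.9$ and above $0.02$ for $h=1$. So we may choose $\tau\in(1/3,\alpha)$ close to $1/3$, and then $h\in(0.9,1)$ at which this quantity vanishes. We have $1.1<\omega<1.2$, so $[\omega-h,\omega+h]\subset(0,\pi)$.

Let $S=\{s:|2\pi s/n-\omega|\le h\}$, and let $n\to\infty$. Then $d\sim2hn/\pi$, and $\lambda_k/d\to\cos k\omega\sinc kh$ for each fixed $k$. The limits for $k=1$ and $k=2$ are $\tau$ and $-\tau$. The limits for $k=3,4,5$ have modulus below $0.3$. For $6\le k\le n/2$, summing the geometric series gives
\[
 |\lambda_k|\le\frac2{\sin(\pi k/n)}\le\frac nk\le\frac n6<0.3d
\]
once $n$ is large. Thus $C_n(S)$ is an $(n,d,\alpha)$-expander for large $n$. Since $3\tau>1$, Lemma~\ref{lem:circulant} applies.

(ii) Take $n=61$ and $S=\{3,4,\dots,20\}\setminus\{14\}$. Then $d=34$ and, for $k\ne0$,
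\[
 \lambda_k=\frac{\sin(41\pi k/61)-\sin(5\pi k/61)}{\sin(\pi k/61)}-2\cos\frac{28\pi k}{61}.
\]
To three decimal places,
\[
 \lambda_1=11.450,\qquad\lambda_2=-11.441,\qquad\lambda_3=-3.447,\qquad\lambda_4=-1.876.
\]
For $5\le k\le30$ we have $|\lambda_k|\le2/\sin(5\pi/61)+2<10$. As $2\sqrt{33}>11.48$, the graph is Ramanujan. As $2\lambda_1-\lambda_2>34.3$, Lemma~\ref{lem:circulant} applies.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

For Ramanujan graphs, the smallest degree from which global synchrony is guaranteed is now known to be $35$. For random regular graphs, the corresponding degree lies between $4$ and $18$. We have neither proved nor disproved the value $4$ suggested in \cite{CGM}.

Theorem~\ref{thm:local} narrows that question. For $d\ge4$, a spurious stable state must displace a positive fraction of the oscillators, so no localized construction like the one for cubic graphs can work. What remains is to decide whether macroscopic stable states exist when $4\le d\le17$. Such states could have very small basins of attraction, and simulations could then miss them.

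Numerical evaluation for uniformly spread phases suggests that no choice of the noise and the coefficients in Section~\ref{sec:smoothing} reaches $d=17$. The argument does discard a good deal, however. It uses the $n$ equilibrium equations only through the single average in Lemma~\ref{lem:basic}(d). An entropy inequality for whole neighborhoods, as in \cite{BS18,BS19}, or a Kac--Rice count of critical points, could use each equation separately. Either would be a natural way to approach the remaining degrees.

\end{document}
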